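\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\CR}{\mathcal R}
\newcommand{\CL}{\mathcal L}
\newcommand{\pH}{{}^p\!H}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\coprim}{\mathrm{coprim}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\title{A remark on primitive cycles and the projective bundle formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Beilinson \cite{Be} proved that Radon transform turns the coprimitive
cohomology of an irreducible perverse sheaf into primitive cohomology. This
note shows that his theorem can be read off from the projective bundle formula
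for the incidence variety. The proof in \cite{Be}, suggested by Drinfeld, rests
on the inversion and t-exactness theorems for Laumon's Fourier transform on
quotient stacks \cite{L}, and on a computation of intermediate extensions at
the vertex of a cone. Here all this is replaced by relation \eqref{rel} and
Verdier duality. We quote two theorems, Brylinski's and hard Lefschetz, which
enter already in the formulation of the result in \cite{Be}. Neither the
decomposition theorem nor the relative Lefschetz decomposition is
used.\footnote{A footnote in \cite{Be} mentions an earlier argument based on
the latter; I have not seen it.}

The identification is explicit: pull a class back to the universal hyperplane,
then project to a direct summand. For the middle cohomology of a smooth variety
this construction is that of \cite{BFNP} and \cite{dCM2}, where the summand
comes from the decomposition theorem. That theorem is combined with the
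projective bundle formula in Fedorov's study \cite{F} of the primitive
cohomology of varieties with positive duality defect.

\subsection*{1. Radon transform modulo constants {\rm(\cite{Br})}}
Varieties are complex and sheaves have coefficients in $\QQ$. We omit Tate
twists; the isomorphism to be constructed involves none.

Let $\PP$ be the space of lines in a vector space $V$ of dimension $n\ge2$, let
$\PP^\vee$ be the dual projective space, and put $d:=n-1$. Write $c$, $t$ for
the hyperplane classes of $\PP$, $\PP^\vee$. For an object $K$ of the bounded
constructible derived category $D(\PP)$ or $D(\PP^\vee)$, the total
hypercohomology $H(K)=\bigoplus H^i(K)$ is a graded module over
$\QQ[c]/(c^{d+1})$, resp.\ $\QQ[t]/(t^{d+1})$. Perverse cohomology is denoted
by $\pH^i$, and Verdier duality by $\DD$.

The incidence variety $T\subset\PP\times\PP^\vee$ has projections $p:T\to\PP$
and $q:T\to\PP^\vee$. The Radon transform of $K\in D(\PP)$ is
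$\CR(K):=q_*p^*K[d-1]$. As $p$ is smooth of relative dimension $d-1$ and $q$ is
proper, $\CR$ commutes with $\DD$.

Let $\bar D$ be the quotient of $D$ by the complexes with constant cohomology
sheaves. It inherits the perverse t-structure. The irreducible objects of its
heart are the non-constant irreducible perverse sheaves, and the morphisms
between these are the same in $D$ and in $\bar D$.

\begin{theorem}[\cite{Br}; see also {\cite[ch.~IV]{KW}}]
$\CR$ induces a t-exact equivalence $\bar D(\PP)\iso\bar D(\PP^\vee)$. \qed
\end{theorem}

So a non-constant irreducible perverse sheaf $M$ on $\PP$ determines a sheaf
$M^\vee$ of the same kind on $\PP^\vee$, together with an isomorphism
$\epsilon:\CR(M)\iso M^\vee$ in $\bar D(\PP^\vee)$. In particular, all the
Jordan--H\"older factors of the sheaves $\pH^i\CR(M)$ are constant, except for
one copy of $M^\vee$ in degree $i=0$.

\subsection*{2. Constant summands}
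By a \emph{constant summand} of a complex we mean a direct summand isomorphic
to $\QQ[i]$ for some $i$. For $K\in D(\PP^\vee)$ set
\[
\Phi(K):=\Ker\bigl(t^d:H(K)/tH(K)\to H(K)\bigr).
\]
This is an additive functor with values in graded vector spaces, and evidently
$\Phi(\QQ[i])=0$.

\begin{lemma}
If $K\in D(\PP^\vee)$ has no constant summands, then $t^dH(K)=0$, so
$\Phi(K)=H(K)/tH(K)$. Likewise $c^dH(K)=0$ if $K\in D(\PP)$ has no constant
summands.
\end{lemma}

\begin{proof}
Suppose $t^dx\ne0$ for some $x\in H^i(K)=\Hom(\QQ[-i],K)$. By Verdier duality,
every linear map $H^{i+2d}(K)\to H^{2d}(\PP^\vee,\QQ)$ is induced by a morphism
$y:K\to\QQ[-i]$. Choose $y$ with $y(t^dx)\ne0$. Then
$yx\in\operatorname{End}(\QQ[-i])=\QQ$ is non-zero, so $\QQ[-i]$ is a summand
of $K$.
\end{proof}

\begin{remark}
The functor $\Phi$ is the familiar Tate cohomology of a module over a truncated
polynomial ring. Detecting summands by the composition pairing is a standard
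device, cf.\ \cite{dCM1}.
\end{remark}

\subsection*{3. Primitive and coprimitive classes}
For an irreducible perverse sheaf $M$ on $\PP$, the hard Lefschetz theorem says
that $c^i:H^{-i}(M)\iso H^i(M)$ for $i\ge0$.\footnote{See \cite{BBD} for
sheaves of geometric origin, and \cite{M}, or \cite{D} completed by \cite{BK},
\cite{G}, for the general case.} Put
$H^{-i}(M)^{\prim}:=\Ker(c^{i+1}|H^{-i}(M))$ for $i\ge0$; in positive degrees
the primitive part is zero.\footnote{The exponent $i+1$ is misprinted as $i$ in
the arXiv text of \cite{Be}.} For any $a\in\mathbb Z$ put
$H^a(M)^{\coprim}:=\Ker(c|H^a(M))$. We use hard Lefschetz only through its
consequences
\begin{equation}\label{hl}
H^a(M)^{\coprim}=0\ \text{ for }a<0,\qquad H(M)^{\prim}\iso H(M)/cH(M).
\end{equation}
The same definitions and facts apply on $\PP^\vee$, with $t$ in place of $c$.

\begin{theorem}[\cite{Be}]
For every non-constant irreducible perverse sheaf $M$ on $\PP$ and every $a$,
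there is a canonical isomorphism
\begin{equation}\label{main}
\alpha:H^a(\PP,M)^{\coprim}\iso H^{a+2-n}(\PP^\vee,M^\vee)^{\prim}.
\end{equation}
Namely, $\epsilon$ lifts to a morphism $\rho:\CR(M)\to M^\vee$ in
$D(\PP^\vee)$, and for any such lifting $\alpha(x)$ is the primitive component
of $\rho(p^*x)$.
\end{theorem}

\begin{proof}
(i) Over $\PP$, the variety $T$ is the bundle of lines in the rank $d$ vector
bundle $\Ker(V^\vee\otimes\mathcal O\to\mathcal O(1))$, whose Chern classes are
$(-c)^i$; the relative hyperplane class is $t$. So, by the projective bundle
formula and the projection formula, $E:=H(T,p^*M)$ is the direct sum of the
copies $t^ip^*H(M)$, $0\le i<d$, of $H(M)$, and for $x\in H(M)$
\begin{equation}\label{rel}
t^dp^*x=t^{d-1}p^*(cx)-t^{d-2}p^*(c^2x)+\dots+(-1)^{d-1}p^*(c^dx).
\end{equation}
The last term is zero by the lemma, hence $p^*:H(M)\iso E/tE$. The terms on the
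right lie in distinct summands, hence $t^dp^*x=0$ if and only if $cx=0$. Since
$E^a=H^{a+1-d}(\CR(M))$, this means that
\begin{equation}\label{phi}
p^*:H^a(M)^{\coprim}\iso\Phi^{a+1-d}(\CR(M))\quad\text{for all }a\in\mathbb Z.
\end{equation}

(ii) Split constant summands off $\CR(M)$ as long as possible; the process
stops because $\dim E<\infty$. We get $\CR(M)=K\oplus C$, where $C$ is a sum of
complexes $\QQ[i]$ and $K$ has no constant summands. By the lemma,
\begin{equation}\label{red}
\Phi(\CR(M))=\Phi(K)=H(K)/tH(K).
\end{equation}

Let us check that $K$ is an irreducible perverse sheaf. By \eqref{hl},
\eqref{phi} and \eqref{red}, the $\QQ[t]$-module $H(K)$ is generated in degrees
$>-d$, so $H^i(K)=0$ for $i\le-d$. Let $k\le0$ be the lowest degree with
$\pH^kK\ne0$. Then
\[
\Hom(\QQ[d],\pH^kK)=\Hom(\QQ[d],K[k])=H^{k-d}(K)=0.
\]
Thus $\pH^kK$ has no non-zero constant subobject, which forces $k=0$. The same
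reasoning applies to $\CR(\DD M)=\DD K\oplus\DD C$. Therefore $K$ is perverse
and has no non-zero constant subobject or quotient. Having just one
non-constant Jordan--H\"older factor, it is irreducible.

(iii) Consequently $\epsilon|_K$ lifts uniquely to $D(\PP^\vee)$, and the
lifting is an isomorphism $u:K\iso M^\vee$. The liftings of $\epsilon$ are the
morphisms $\rho=(u,v):K\oplus C\to M^\vee$ with arbitrary $v$. As $\Phi(C)=0$,
they all induce the same isomorphism
\[
\Phi(\CR(M))\iso\Phi(M^\vee)=H(M^\vee)/tH(M^\vee).
\]
The target is $H(M^\vee)^{\prim}$ by \eqref{hl}. Composing with \eqref{phi} and
recalling that $1-d=2-n$, we obtain \eqref{main}.
\end{proof}

\begin{remarks}
(a) The splitting $\CR(M)\simeq M^\vee\oplus C$ found in (ii) is known as a
case of the decomposition theorem, cf.\ \cite[\S5]{Be}. The classical argument
goes in the opposite direction, from semisimplicity to hard Lefschetz
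(\cite[5.4]{BBD}, \cite[ch.~IV]{KW}).

(b) The proof applies without change to $\QQ_\ell$-sheaves over an
algebraically closed field, whenever $M$ and $M^\vee$ have the primitive
decompositions that the statement presupposes (hard Lefschetz for $\DD M$
follows by duality). Being canonical, $\alpha$ extends to direct sums of such
sheaves, and commutes with the Galois action if the sum is defined over a
subfield.
\end{remarks}

\subsection*{4. Restriction to hyperplanes {\rm(\cite{GG}, \cite{BFNP})}}
I have not compared $\alpha$ with the isomorphism given by Fourier transform.
The property of the latter that is used in \cite[\S5]{Be} is, however,
immediate for $\alpha$: \emph{a coprimitive class $x$ vanishes on a hyperplane
$Y\subset\PP$ if and only if $\alpha(x)$ has zero stalk at the corresponding
point $y\in\PP^\vee$.}

Indeed, by proper base change, $x|_Y$ is the stalk at $y$ of
$p^*x\in H(\CR(M))=H(M^\vee)\oplus H(C)$. The first component of $p^*x$ equals
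$\alpha(x)$ modulo $t$. The second is killed by $t^d$, hence is divisible by
$t$. It remains to notice that multiples of $t$ have zero stalks.

Now let $X$ be an irreducible projective variety of positive dimension with a
very ample line bundle $\CL$, and let $F$ be an irreducible perverse sheaf on
$X$. For $m\ge2$, the direct image of $F$ under the embedding given by
$\CL^{\otimes m}$ is non-constant; denote by $\alpha_m$ its isomorphism
\eqref{main}. Any closed subvariety other than $X$ is contained in a member of
some $|\CL^{\otimes m}|$. Hence $x\in H^0(X,F)^{\prim}$ vanishes on all such
subvarieties exactly when all the $\alpha_m(x)$ have zero stalks everywhere.
For $X$ smooth and $F=\QQ_X[\dim X]$, this is the criterion behind the
Green--Griffiths reformulation of the Hodge conjecture.

\end{document}
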